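\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\HVD}[1]{\textup{\textsf{HVD}}(#1)}
\newcommand{\T}[1]{\mathcal{T}(#1)}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Hausdorff Voronoi Diagram in Deterministic $O((n+m)\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Hausdorff Voronoi diagram of $k$ planar clusters, with $n$ points in total and $m$ crossings, has size $O(n+m)$. We construct it deterministically in $O((n+m)\log n)$ time and $O(n+m)$ space. This improves the randomized $O((m+n\log k)\log n)$ bound of Arseneva and Papadopoulou and the deterministic $O((n+m)\log^3 n)$ bound of Iacono, Khramtcova and Langerman. The running time is optimal whenever $m=O(n)$, and in particular for non-crossing clusters. For clusters of bounded size we give a second deterministic algorithm. It takes $O(n\log n+m)$ time, which is optimal for all $m$.
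\end{abstract}

\section{Introduction}

A Voronoi diagram records which of several sites is nearest to each point of the plane. Here the sites form a family $F$ of $k$ pairwise disjoint finite point sets, called \emph{clusters}, with $n$ points altogether. The distance from a point $x$ to a cluster $P$ is $d_P(x)=\max_{p\in P}|x-p|$. The \emph{Hausdorff Voronoi diagram} $\HVD F$ subdivides the plane according to the nearest cluster and its point farthest from $x$.

The main application is in VLSI design, where $d_P(x)$ is the smallest radius of a defect centered at $x$ that destroys all the contacts in $P$~\cite{P11}. The size of the diagram depends on a parameter $m$, the number of \emph{crossings} (Definition~\ref{def:cr}). It can be quadratic, but is typically $O(n)$ in this application. If no two clusters cross, then $m=0$.

\paragraph{Previous work.}
Edelsbrunner, Guibas and Sharir~\cite{EGS} introduced the diagram and gave an essentially quadratic algorithm. Papadopoulou~\cite{P04} proved the tight size bound $O(n+m)$. Her plane sweep, like the divide and conquer algorithm of Papadopoulou and Lee~\cite{PL}, can take quadratic time even when $m=0$. For non-crossing clusters, subquadratic algorithms were given by Dehne et al.~\cite{DMT} and by Cheilaris et al.~\cite{CKLP}.

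Arseneva and Papadopoulou~\cite{AP} used randomized incremental construction. For non-crossing clusters they obtained expected $O(n\log n+k\log n\log k)$ time. For arbitrary clusters they obtained expected $O((m+n\log k)\log n)$ time and $O(m+n\log k)$ space. To our knowledge, the best deterministic bound for small $m$ is $O((n+m)\log^3n)$, due to Iacono, Khramtcova and Langerman~\cite{IKL}.

\paragraph{Our contribution.}
We construct $\HVD F$ for arbitrary clusters in deterministic $O((n+m)\log n)$ time and $O(n+m)$ space (Theorem~\ref{th:main}). The algorithm does not need to know $m$. Ordinary Voronoi diagrams require $\Omega(n\log n)$ time, so this is optimal for $m=O(n)$.

The proof has three parts. First, we show that a plane sweep is fast once certain hidden parts of the clusters' farthest Voronoi diagrams have been deleted. Second, we perform this deletion efficiently when diagrams are merged. Third, we split $F$ into small subfamilies that do not interact, and an exceptional subfamily with few clusters.

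The sweep follows Fortune~\cite{F} and Papadopoulou~\cite{P04}. The merge uses the search structure of~\cite{IKL}, whose $O(\log n)$-time oracle we replace by a batched test. Geometric sampling has been combined with planar separators before, for convex hulls~\cite{DDDFK} and for shallow cuttings~\cite{CT}.

The ideal bound would be deterministic $O(n\log n+m)$. We prove it for clusters of bounded size, such as the endpoints of segments or the corners of quadrilaterals (Theorem~\ref{th:small}). We do not prove it for clusters of unbounded size when $m$ is superlinear.

\section{Preliminaries}\label{sec:prelim}

We use the real RAM model. Each cluster is replaced by the vertices of its convex hull. We assume that no three points are collinear and no four are cocircular. Then a small perturbation changes neither $m$ nor the structure of the diagram. In Sections~\ref{sec:prelim}--\ref{sec:main} we therefore assume, by symbolic perturbation, that the coordinates are generic. Segments may be unbounded, and are clipped by a symbolic box where necessary. For a family $G$, put $d_G=\min_{P\in G}d_P$.

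\begin{definition}[\cite{AP,P04}]\label{def:cr}
Let $a,b\in P$ and $q\in Q$ lie on a circle that encloses $P\cup Q$. Its center is a \emph{crossing} if, for some $q'\in Q$ that is a vertex of the convex hull of $P\cup Q$, the segments $ab$ and $qq'$ cross. The number of crossings over all pairs of clusters is $m$.
\end{definition}

We use throughout that the diagram of any family has size linear in its number of points and crossings~\cite{P04}.

Let $\T P$ be the tree formed by the edges of the farthest Voronoi diagram of $P$. For $x\in\T P$, let $D_x$ be the disk with center $x$ and radius $d_P(x)$. A cluster $Q$ \emph{covers} $x$ if $d_Q(x)<d_P(x)$. A family covers $x$ if one of its members does. If $P=\{p\}$, then $\T P=\{p\}$ is a degenerate edge that is never covered. The statements below about trees concern $|P|\ge2$.

The \emph{leaves} of $\T P$ are the ends at infinity of its unbounded edges. Towards a leaf, $D_x$ tends to a halfplane bounded by a hull edge of $P$. We say that $Q$ covers the leaf if $Q$ lies in the interior of this halfplane.

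On an edge of $\T P$, the function $d_Q^2-d_P^2$ is convex. So $Q$ covers an interval of the edge. After lifting, this interval is the intersection of a segment with a convex polyhedron, and it is found in $O(\log n)$ time~\cite{DK}. The preprocessing for all clusters takes $O(n\log n)$ time.

For an edge $e$ of $\T P$, put $d_e(x)=\min_{t\in e}(|x-t|+d_P(t))$.

\begin{lemma}\label{l:spoke}
We have $d_P=\min_e d_e$. For any family $G$, each point of $\{d_P<d_G\}$ is joined to $\T P$ by a segment within this set.
\end{lemma}
\begin{proof}
Move from $x$ towards a farthest point of $P$ until $\T P$ is reached. Along the way $d_P$ decreases at unit speed. Both claims follow, since $d_P$ and $d_G$ are $1$-Lipschitz.\qed
\end{proof}

Let $U(P,Q)$ be the part of $\T P$ not covered by $Q$, and let $c(P,Q)$ be its number of components. We say that $Q$ \emph{splits} $P$ if $c(P,Q)\ge2$. The next lemma is close to structural results in~\cite{P04,PL}.

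\begin{lemma}\label{l:split}
(a) Each component of $U(P,Q)$ extends to a leaf not covered by $Q$.
(b) $Q$ splits $P$ if and only if some crossing is defined by two points of $P$ and one of $Q$. In that case there are at least $c(P,Q)$ such crossings. Hence the sum of $c(P,Q)$ over all splitting pairs is at most $m$.
\end{lemma}
\begin{proof}
(a) Let $x\in U(P,Q)$ lie on the edge defined by $a,b\in P$, and let $q\in Q$ be outside the interior of $D_x$. Move $x$ so that the disk shrinks on the side of $ab$ containing $q$. At a vertex with third point $c$, the point $q$ is outside the triangle $abc$, so it lies beyond the line $ac$ or the line $bc$. Continue along the corresponding edge. The point $q$ stays outside the disk, and the path ends at an uncovered leaf.

(b) Let $K,K'$ be two components, and let $v$ be the point of $K$ nearest to $K'$ in the tree. The boundary of $D_v$ passes through some $a,b\in P$ and $q\in Q$. Beyond $v$, the disk grows on the side of $ab$ containing $q$. Let $\Gamma$ be the cap of $D_v$ on that side. At each later vertex, the growing cap is contained in the growing cap of the next edge. So every leaf halfplane beyond $v$ contains $\Gamma$.

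By (a), one of these halfplanes misses a point of $Q$. Let $q'\in Q$ be farthest from it. Then $q'$ is a hull vertex of $P\cup Q$ and lies in $D_v\setminus\Gamma$. Thus $ab$ and $qq'$ cross, and $v$ is a crossing in $K$.

Conversely, let $v$ be a crossing given by $a,b,q,q'$. Then $v\in U(P,Q)$, and $Q$ covers the points just beyond $v$ in the direction described above. The point $q'$ lies outside a hull edge of $P$ on its own side of $ab$. That edge gives an uncovered leaf beyond $v$, so $c(P,Q)\ge2$.\qed
\end{proof}

The \emph{priority} of $x=(x_1,x_2)\in\T P$ is $x_1+d_P(x)$, the abscissa of the rightmost point $z$ of $D_x$. Let $p$ be the rightmost point of $P$. The \emph{root} of $\T P$ is the center of the smallest disk that contains $P$ and has rightmost point $p$.

\begin{lemma}\label{l:root}
The priority increases along every path that leaves the root.
\end{lemma}
\begin{proof}
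On the edge defined by $a,b$, the derivative of the priority in direction $u$ is $(z-a)\cdot u/d_P(x)$. It vanishes only if $z\in\{a,b\}$, that is, at the root, which is a local minimum. Elsewhere it is positive exactly when the disk grows on the side of $ab$ containing $z$. At a vertex, $z$ lies on exactly one of the three arcs between the defining points. Hence the priority decreases along exactly one incident edge.\qed
\end{proof}

Subdivide $\T P$ at its root and direct the edges away from the root. Order its points by taking the edges in preorder and each edge in its direction. An \emph{exit} of $Q$ on $\T P$ is the first point of a component of $U(P,Q)$ that does not contain the root. Exits are interior points of edges. By Lemma~\ref{l:split}, the splitting pairs have at most $m$ exits in total. The other pairs can have quadratically many, but satisfy the following.

\begin{lemma}\label{l:exit}
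If $Q$ does not split $P$ and has an exit $y$ on $\T P$, then $Q$ covers every point that precedes $y$.
\end{lemma}
\begin{proof}
The set $U(P,Q)$ is connected, so it consists of $y$ and descendants of $y$.\qed
\end{proof}

The paper is organized as follows. Section~\ref{sec:sweep} describes the sweep, and Section~\ref{sec:merge} uses it to merge diagrams. Section~\ref{sec:main} gives the algorithm for arbitrary clusters. Section~\ref{sec:small}, which is independent of these three, treats clusters of bounded size.

\section{Constructing $\HVD F$ from clean lists}\label{sec:sweep}

\begin{definition}
A \emph{list} for $P\in F$ is a sequence, in preorder, of interior-disjoint closed subsegments of edges of $\T P$, called \emph{pieces}. Their union must contain every point not covered by $F$. An exit of $Q$ is \emph{bad} if $Q$ does not split $P$ and the exit lies in a piece but is not the start of that piece. The list is \emph{clean for} $G$ if no member of $G$ has a bad exit.
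\end{definition}

If $P\in G\subseteq F$, the parts of $\T P$ that appear in $\HVD G$ form a list that is clean for $G$. Deleting covered points from a list never creates a bad exit.

\begin{lemma}\label{l:sweep}
Given lists that are clean for $F$, with $O(n+m)$ pieces in total, $\HVD F$ can be computed in $O((n+m)\log n)$ time and $O(n+m)$ space.
\end{lemma}
\begin{proof}
Let $\rho_p(\tau,y)$ be the radius of the circle through $p$ with rightmost point $(\tau,y)$, or $\infty$ if $p_1\ge\tau$. Put $\rho=\min_{P\in F}\max_{p\in P}\rho_p$. As $\tau$ increases, we keep the parabolic arcs of $\rho(\tau,\cdot)$ in a balanced tree. The points $(\tau-\rho,y)$ at their breakpoints trace the edges of $\HVD F$.

Disks with a common rightmost point are nested. So a point $x\in\T P$ of priority $\tau$ is covered by $F$ exactly when $\rho(\tau,x_2)<d_P(x)$, and then the cluster attaining $\rho$ covers it. We call this $O(\log n)$-time test, made at time $\tau$, a \emph{probe} at $x$.

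\emph{Events.} Any two of the parabolas cross twice, transversally. Hence the sequence of arcs changes in only two situations.

In the first, $\tau$ passes the rightmost point $p$ of a cluster. If the root is uncovered, the arcs $p,b,p$ appear, where $b$ is the other point defining the root. A singleton contributes one arc.

In the second, three parabolas meet at a vertex of $\HVD F$. Let $a,b,c$ be their points in circular order, starting from the rightmost point of the circle. The parabola of $b$ has the middle slope. It moves from below to above the crossing of the other two, because $b$ leaves the disk through $a$ and $c$ as the priority grows. Up to exchanging $a$ and $c$, there are four cases.
\begin{enumerate}
\item The points belong to three clusters. The arc of $b$ vanishes.
\item We have $a,b\in P$ and $c\in Q$. The arc of $a$ vanishes, and an edge of $\T P$ becomes covered by $Q$. We call this point an \emph{entry}.
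\item All three points belong to $P$. The arc of $b$ appears, at a vertex of $\T P$.
\item We have $a,c\in P$ and $b\in Q$. Two arcs appear inside the arc of $b$, at an exit of $Q$ on $\T P$.
\end{enumerate}

\emph{Detecting the events.} Vanishing arcs are predicted from adjacent breakpoints, as in~\cite{F}. We schedule probes at all roots, at all vertices of the trees, and at the starts of all pieces.

Suppose that a probe at $x$ finds a covering cluster $Q$, or that $x$ is an entry with cluster $Q$. If a piece contains the points immediately after $x$, we compute the exit of $Q$ in that piece. If it exists, we schedule a probe there; by Lemma~\ref{l:root} this probe lies in the future. Whenever a probe finds an uncovered root, vertex or exit, we insert the new arcs.

An uncovered exit $y$ lies in a piece. If it is the start of the piece, it is probed. Otherwise, going back from $y$ through covered points, we reach an entry or the start of the piece. The chain of probes begun there skips only covered points, so it reaches $y$. Thus no event is missed.

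\emph{Complexity.} The chains on a piece do not overlap. Since the lists are clean, every probe added during the sweep is at a different exit of a splitting pair. There are at most $m$ of these. All other events number $O(n+m)$, and each event takes $O(\log n)$ time.\qed
\end{proof}

\section{Merging Hausdorff Voronoi diagrams}\label{sec:merge}

\subsection{Cleaning a list}

Suppose that $\HVD G$ is known and $P\notin G$. We preprocess the diagram for point location with a persistent search tree~\cite{ST}. This takes linear space and provides a balanced tree of the edges in each vertical slab. In this subsection, ``covered'' and ``bad'' refer to $G$. We clean the list of $P$ in two stages.

\paragraph{Stage 1: reduction to one piece.}
While the list has at least two pieces, let $I_1,I_2$ be the first two, and locate the start of $I_2$ in $\HVD G$. If it is uncovered, stop. Otherwise the nearest cluster $Q$ covers it. Delete the initial part of $I_2$ covered by $Q$. Also delete $I_1$ if $Q$ covers all of it.

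By Lemma~\ref{l:exit}, each iteration that does not stop either deletes a piece or advances the start of $I_2$ to an exit of a splitting cluster. By the same lemma, at the end all bad exits lie in the first piece.

\paragraph{Stage 2: binary search.}
We maintain an initial segment $J$ of the first piece that contains all bad exits. The end of $J$ is either the end of that piece or an uncovered point. Initially $J$ is the whole piece.

A \emph{cut} at an interior point $x$ of $J$ shrinks $J$ to one side of $x$, as follows. If $x$ is uncovered, keep the part of $J$ up to $x$; this is valid by Lemma~\ref{l:exit}. Otherwise let $\Gamma$ be the interval of $J$ covered by the cluster nearest to $x$. Then repeatedly apply the first applicable rule.
\begin{itemize}
\item If $\Gamma$ contains an end of $J$, delete $\Gamma$ from the list, let $J$ be what remains of it, and stop.
\item If the far endpoint $v$ of $\Gamma$ is uncovered, delete $\Gamma$, let $J$ be the part before $\Gamma$, and stop. The point $v$ starts a new piece, and no bad exit follows it.
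\item Otherwise add to $\Gamma$ the interval of $J$ covered by the cluster nearest to $v$.
\end{itemize}

A cluster that covers an interior point of $J$ but neither end splits $P$. Moreover, a cluster used in $\Gamma$ covers no point of the new $J$. So a cut costs $O(\log n)$, plus $O(\log n)$ for each splitting cluster used, and no cluster is used twice during the search. A new piece arises only if a splitting cluster is used.

We cut until no edge of $\HVD G$ crosses the interior of $J$. Then $d_G$ is the distance to a single point on $J$, so the covered points form an initial or a final part of $J$. We delete them. The rest of $J$ is uncovered and contains no bad exit, so the list is clean for $G$.

\subsection{Complexity analysis}

\begin{lemma}\label{l:clean}
Let $G_1,\dots,G_g\subseteq F$ be disjoint families with known diagrams. Let $A\subseteq F$ have lists with $O(n+m)$ pieces in total. In time $O((n+m)\log n+|A|g\log^2n)$ and space $O(n+m)$, the list of each $P\in A$ can be made clean for every $G_j$ that does not contain $P$. At most $m$ pieces are added.
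\end{lemma}
\begin{proof}
Apply both stages to each pair $(P,G_j)$. Each new piece is charged to a different splitting pair. Stage~1 therefore makes $O(n+m+|A|g)$ iterations in total.

In Stage~2, a binary search on the abscissae of the vertices confines $J$ to one slab. We then descend the tree of that slab, cutting whenever the current edge crosses $J$. This makes $O(\log n)$ cuts per search. The remaining work is $O(\log n)$ per splitting pair.\qed
\end{proof}

\begin{lemma}\label{l:few}
For every fixed $\varepsilon>0$, $\HVD F$ can be computed in $O(n+m)$ space and $O((n+m)\log n+k^{1+\varepsilon}\log^2n)$ time.
\end{lemma}
\begin{proof}
Start with the diagrams of single clusters and merge $\lceil k^\varepsilon\rceil$ diagrams at a time. Each merge takes its lists from the given diagrams and applies Lemmas~\ref{l:clean} and~\ref{l:sweep}. There are $O(1/\varepsilon)$ levels, and the families on each level are disjoint.\qed
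\end{proof}

For two families we can remove the $\log^2 n$ term. We use the following result~\cite[Theorem~2]{IKL}. Two plane straight-line graphs of total size $N$ can be preprocessed in $O(N\log N)$ time and $O(N)$ space so that, for each edge of the first, its crossings with the second are available in order as a search tree of height $O(\log N)$. Each step in this tree takes $O(1)$ time.

\begin{lemma}\label{l:two}
Let $F$ be the disjoint union of $A$ and $G$. Given $\HVD A$ and $\HVD G$, we can compute $\HVD F$ in $O((n+m)\log n)$ time and $O(n+m)$ space.
\end{lemma}
\begin{proof}
By symmetry and Lemma~\ref{l:sweep}, it suffices to clean for $G$ the lists taken from $\HVD A$. Stage~1 is unchanged. In Stage~2, each segment $J$ lies on an edge of $\HVD A$, so we can search its crossings with $\HVD G$ using the structure above. All clusters $P\in A$ search simultaneously, in $O(\log n)$ rounds.

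In each round, $P$ cuts at no more than one point $x$, which lies on a known edge of $\HVD G$. In constant time we obtain a nearest cluster $Q$ and decide whether it covers $x$. If it does, we determine which leaves of $\T P$ it covers.

Suppose that $Q$ covers all leaves on one side of $x$. By Lemma~\ref{l:split}(a) it covers that entire side, and we delete the corresponding part of $J$ in constant time. Otherwise $Q$ splits $P$. We then perform the ordinary cut starting with $Q$, and charge its first $O(\log n)$ term to the pair $(P,Q)$. This pair is charged once, since $Q$ covers no point of the new $J$.

To test a leaf, we need the point of $Q$ extreme in the outer normal direction of the corresponding hull edge of $P$. Sort the normals of all hull edges by angle, once. In each round, scan the normals belonging to $A$ in this order, and put each in the bucket of the cluster $Q$ against which it is tested. Then merge each bucket with the sorted normals of $Q$. All the leaf tests of a round take $O(n)$ time, and the claim follows.\qed
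\end{proof}

\section{Computing $\HVD F$ for arbitrary clusters}\label{sec:main}

Let $\delta>0$ be a sufficiently small constant, let $n$ be sufficiently large, and put $s=\lceil n^\delta\rceil$. A cluster is \emph{light} if it has at most $s$ points. The exponents written $s^{O(1)}$ do not depend on $\delta$, so we may assume that all such quantities are at most $n^{1/4}$.

\subsection{Sampling clusters}

An \emph{object} is a tuple of $O(1)$ reals. For example, an edge is given by its two defining points and the positions of its ends on their bisector. A \emph{range} is a set of objects defined by a fixed first-order formula over the reals, with $O(1)$ parameters. By quantifier elimination and linearization, objects become points in a space of constant dimension $\ell$, and ranges become Boolean combinations of $O(1)$ halfspaces.

We use Matou\v{s}ek's partition theorem~\cite{M}. For $r\le\sqrt N$, a set of $N$ points in $\mathbb R^\ell$ can be divided into $O(r)$ classes of size $O(N/r)$, each enclosed in a simplex, so that every hyperplane crosses $O(r^{1-1/\ell})$ simplices. The construction is deterministic and takes $O(N\log r)$ time and linear space.

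\begin{lemma}\label{l:sample}
Consider at least $n/s$ clusters with at most $n$ points in total. Suppose that each cluster $P$ carries $\Theta(|P|)$ objects, and let $N_R(P)$ be the number of them in a range $R$. Let $\lambda$ be the uniform distribution on the clusters. In $O(n\log n)$ time and $O(n)$ space we can find a distribution $\mu$ on $s^{O(1)}$ of the clusters such that
\[|\E_\mu N_R-\E_\lambda N_R|\le s^{-54}\quad\text{for every range }R.\]
\end{lemma}
\begin{proof}
Partition the objects with $r=s^{56\ell}$, and let $r'=O(r)$ be the number of classes. Let $v_P\in\mathbb R^{r'}$ count the objects of $P$ in each class. It suffices to ensure that $\E_\mu v_P=\E_\lambda v_P$. Indeed, the classes wholly inside or outside $R$ then contribute equally to both expectations. The other classes contribute $O(sr^{-1/\ell})=O(s^{-55})$ to each.

We find $\mu$ by the grouped Carath\'eodory reduction of~\cite{MJF}. Start with $\mu=\lambda$. While the support has more than $4(r'+1)$ clusters, divide it evenly into $2(r'+1)$ groups. Compute the weighted mean vector of each group. By Carath\'eodory's theorem, we can reweight the groups so that the overall mean is preserved and at most $r'+1$ groups keep positive weight. The vectors $v_P$ have $O(n)$ nonzero entries in total, so a round takes $O(n+r^{O(1)})$ time. It shrinks the support by a constant factor.\qed
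\end{proof}

We also need to answer one question about every edge of every tree, relative to a structure of size $s^{O(1)}$. Suppose that the answer is determined by the signs of $s^{O(1)}$ polynomials of bounded degree in the coordinates of the edge. After linearization, point location among hyperplanes~\cite{C} groups the edges by their signs, with $s^{O(1)}$ preprocessing and $O(\log s)$ time per edge. We then answer the question for one edge of each group. We call this $O(n\log n)$-time procedure \emph{classification}.

For instance, let $S$ be a family with $s^{O(1)}$ points. The first point of an edge not covered by $S$, if there is one, is either its start or the place where a particular input point leaves the disk. Which case occurs is determined by the direction in which each point of $S$ crosses the circle, and by the order of these crossings and the ends of the edge. So classification finds the first point of every tree that $S$ does not cover.

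\subsection{Partitioning the light clusters}

\begin{lemma}\label{l:part}
Let $L\subseteq F$ consist of light clusters. In $O(n\log n)$ time and $O(n)$ space we can either certify that $m>n^{3/2}$, or do the following. We discard some clusters without changing $d_L$, and partition the rest into families $X,F_1,\dots,F_u$. We also find $S\subseteq X$ and a point $z_P\in\T P$ for every $P\in\bigcup_iF_i$, such that:
\begin{enumerate}
\item[(a)] $|X|=O(n/s)$, each $F_i$ has at most $n/s$ points, and $|S|,u\le s^{O(1)}$;
\item[(b)] for $P\in F_i$, the point $z_P$ is the first point of $\T P$ not covered by $S$, and it is not covered by any $F_j$ with $j\ne i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If fewer than $n/s$ clusters are present before or after Step~1, we put them all in $X$ and stop.

\emph{Step 1: a base point on each tree.} Apply Lemma~\ref{l:sample} to the edges, with ranges $\{e:d_e(x)<\rho\}$. Let $S_0$ be the support of the resulting distribution. By classification, find on each $\T P$ a point $y_P$ not covered by $S_0$. If there is none, then $d_{S_0}<d_P$ everywhere by Lemma~\ref{l:spoke}, and we discard $P$.

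The range with $x=y_P$ and $\rho=d_P(y_P)$ contains no edge of $S_0$. So at most $ns^{-54}$ clusters cover $y_P$. From now on, $\lambda$ is uniform on the remaining clusters, of which there are at least $n/s$.

\emph{Step 2: a sample that reflects splitting.} Let $\kappa(P,Q)$ be the number of components of $U(P,Q)$ that do not contain $y_P$. It is positive if $Q$ splits $P$. Otherwise it is at most $1$, and it is $0$ unless $Q$ covers $y_P$. By Lemma~\ref{l:split},
\begin{equation}\label{eq:kappa}
\E_{\lambda\times\lambda}\,\kappa\le ms^2/n^2+s^{-53}.
\end{equation}

We express $\kappa$ in terms of objects. Subdivide $\T P$ at $y_P$ and direct its edges away from $y_P$. For each $Q$, partition the plane into $O(|Q|)$ half-open trapezoids $\Delta$, each labelled with a point $q\in Q$ that is farthest throughout $\Delta$. Then $\kappa(P,Q)$ counts the pairs $(e,(\Delta,q))$ such that $q$ leaves $D_x$ at an interior point $x$ of $e$ lying in $\Delta$. Indeed, these points $x$ are the points nearest to $y_P$ of the components counted by $\kappa$. When either member of the pair is fixed, this condition defines a range for the other.

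A \emph{cell} is a pair $(\Delta,p)$ consisting of a closed trapezoid and a point. It \emph{conflicts} with a cluster $Q$ if $d_Q(x)<|x-p|$ for some $x\in\Delta$. Conflict with an edge $e$ is defined in the same way using $d_e$, and the edges in conflict with a cell form a range. By Lemma~\ref{l:spoke}, a cell conflicts with $Q$ exactly when it conflicts with an edge of $\T Q$.

Apply Lemma~\ref{l:sample} to the directed edges and the labelled trapezoids, with all these ranges, and obtain $\mu$. Fix one argument of $\kappa$. As a function of the other, $\kappa$ is a sum of $O(s)$ range counts. Hence
\begin{equation}\label{eq:swap}
\text{its expectations under $\lambda$ and $\mu$ differ by }O(s^{-53}).
\end{equation}

Put $\deg Q=\E_{P\sim\mu}[\kappa(P,Q)+\kappa(Q,P)]$. If $m\le n^{3/2}$, then \eqref{eq:kappa} and two applications of \eqref{eq:swap} give $\E_\mu\deg=O(s^{-53})$. We compute $\E_\mu\deg$, and report that $m>n^{3/2}$ if it exceeds $s^{-50}$.

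Otherwise, call a cluster $Q$ of the support \emph{good} if $\deg Q\le s^{-25}$. The clusters that are not good have $\mu$-measure at most $s^{-25}$. By \eqref{eq:swap}, a good cluster splits only $O(ns^{-25})$ of the remaining clusters.

\emph{Step 3: a net without crossings.} The vertical decomposition of a diagram consists of cells, where $p$ is the point defining the face that contains $\Delta$. Each such cell is determined by $O(1)$ input points. Enumerate the $s^{O(1)}$ cells determined in this way by points of the support of $\mu$. Call a cell \emph{heavy} if the clusters in conflict with it have $\mu$-measure at least $s^{-12}$.

We build $S$ greedily, starting with one good cluster. A cluster is \emph{allowed} if it is good and $\kappa$ vanishes, in both directions, between it and every member of $S$. The clusters that are not allowed have measure at most $(|S|+1)s^{-25}$. This is at most $s^{-12}/2$ as long as $|S|=O(s^{12}\log s)$.

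By averaging, some allowed cluster conflicts with a fraction at least $s^{-12}/2$ of the heavy cells that do not yet conflict with $S$. Add it to $S$. After $O(s^{12}\log s)$ additions, every heavy cell conflicts with $S$.

No member of $S$ splits another, so $S$ has no crossings by Lemma~\ref{l:split}. Therefore $\HVD S$ has $M=O(s^{13}\log s)$ cells. None of them conflicts with $S$, so none is heavy. For each of them, the $\mu$-expected number of conflicting edges is thus $O(s^{-11})$. By Lemma~\ref{l:sample}, each cell conflicts with $O(ns^{-11})$ clusters.

\emph{Step 4: separation.} Join two cells of $\HVD S$ if their trapezoids share a boundary segment. This graph is planar. By~\cite{LT}, we can remove $O(M/s^4)$ cells so that every remaining component has at most $s^8$ cells.

For $P\notin S$, put $R_P=\{d_P<d_S\}$. The cells in conflict with $P$ are those that meet $R_P$. If there are none, discard $P$. If they all lie in the $i$-th component, put $P$ in $F_i$. Put all other clusters, including those of $S$, in $X$. Classification decides for each edge whether it conflicts with no cell, only with cells of one component, or neither. So it yields this partition, and it also yields the points $z_P$.

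We verify (a). Each $F_i$ has $O(s^8\cdot ns^{-11}\cdot s)\le n/s$ points. The removed cells conflict with $O(ns^{-2}\log s)$ clusters. Any other cluster $P\in X\setminus S$ has a disconnected set $R_P$. By Lemma~\ref{l:spoke}, $R_P\cap\T P$ is then disconnected.

This set is the intersection, over $Q\in S$, of the sets $U(P,Q)$ with their boundary points removed. These boundary points are interior to edges, so their removal preserves connectedness. An intersection of connected subsets of a tree is connected. Hence some $Q\in S$ splits $P$. This happens for only $O(|S|ns^{-25})$ clusters $P$, and $|X|=O(n/s)$ follows.

For (b), let $P\in F_i$. By general position, $z_P$ lies in the closure of $R_P$. If $Q\in F_j$ covers $z_P$, then $z_P$ lies in the open set $R_Q$, so $R_P$ and $R_Q$ intersect. A cell containing a common point conflicts with both clusters. Thus $i=j$.\qed
\end{proof}

\subsection{The algorithm and its analysis}

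Inputs of constant size are solved directly. Otherwise let $L$ be the light clusters, and let $H=F\setminus L$. Note that $|H|\le n/s$.
\begin{enumerate}
\item Apply Lemma~\ref{l:part} to $L$. If it certifies that $m>n^{3/2}$, compute $\HVD F$ by Lemma~\ref{l:few} with $\varepsilon=\delta$, and stop.
\item Compute each $\HVD{F_i}$ recursively. Compute the diagrams of $S$ and of $G=H\cup(X\setminus S)$ by Lemma~\ref{l:few} with $\varepsilon=\delta$.
\item Let $A=S\cup F_1\cup\dots\cup F_u$. For $P\in F_i$, take its list from $\HVD{F_i}$ and delete the points preceding $z_P$. For $P\in S$, take its list from $\HVD S$ and clean it for $F_1,\dots,F_u$ by Lemma~\ref{l:clean}. Compute $\HVD A$ by Lemma~\ref{l:sweep}.
\item Merge $\HVD A$ and $\HVD G$ by Lemma~\ref{l:two}.
\end{enumerate}

\begin{theorem}\label{th:main}
The Hausdorff Voronoi diagram of arbitrary clusters with $n$ points and $m$ crossings can be computed deterministically in $O((n+m)\log n)$ time and $O(n+m)$ space.
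\end{theorem}
\begin{proof}
For correctness, we check that the lists in step~3 are clean for $A$. For $P\in S$ this holds by construction. For $P\in F_i$, the deleted points are covered by $S$, and the list is clean for $F_i$. No other cluster $Q\in A$ covers $z_P$. So if $Q$ does not split $P$, then by Lemma~\ref{l:exit} it has no exit after $z_P$, and hence no bad exit. The discarded clusters do not change $d_F$, so step~4 produces $\HVD F$.

Next we bound the additional terms in Lemmas~\ref{l:clean} and~\ref{l:few}. If the algorithm stops in step~1, then $k^{1+\delta}\log^2n=O(m)$. In step~2, both families have $O(n^{1-\delta})$ clusters, and the term is $O(n^{1-\delta^2}\log^2n)$. In step~3 it is $s^{O(1)}\log^2n$. So the work outside the recursive calls is at most $C(n+m)\log n$, for a constant $C$.

The families $F_i$ are disjoint. Their numbers of points $n_i$ and crossings $m_i$ satisfy $\sum_i(n_i+m_i)\le n+m$ and $\log n_i\le(1-\delta)\log n$. By induction, the total time is at most $(C/\delta)(n+m)\log n$.

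At any moment, the diagrams stored by unfinished calls belong to disjoint subfamilies. The other data kept by these calls decrease geometrically in size along the recursion. This gives the space bound.\qed
\end{proof}

\section{An optimal algorithm for clusters of bounded size}\label{sec:small}

We now assume that every cluster has $O(1)$ points. We follow the top-down scheme of Chan and Tsakalidis~\cite{CT} for shallow cuttings of planes. The cells come from a level of a sample, as in~\cite{KMRSS}.

The four quadrants are treated separately. A projective map turns a quadrant into a triangle with one side at infinity, so we may speak of its triangulations. The \emph{depth} of $Q$ at $x$ is the number of clusters strictly nearer to $x$ than $Q$.

\begin{definition}
For $h\le k$, an \emph{$h$-tiling} is a triangulation of the quadrant in which each triangle $\Delta$ stores a set $\Lambda_\Delta$ of at most $2h$ clusters. This set must include every cluster that has depth less than $h$ at some point of $\Delta$.
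\end{definition}

A \emph{vertex} is a point equidistant from three input points, each farthest in its own cluster. On the boundary of the quadrant, including the side at infinity, two such input points suffice. The vertex is \emph{defined} by the clusters of these points and has their depth, taken in the limit at infinity. Let $V_i$ be the number of vertices of depth less than $h$ that are defined by exactly $i$ clusters. For $h\ge2$,
\begin{equation}\label{eq:cs}
\textstyle\sum_{i=1}^3V_i/h^i=O(k/h+m/h^2).
\end{equation}
This is the Clarkson--Shor argument~\cite{CS}. Sample each cluster with probability $1/h$. The diagram of the sample has expected size $O(k/h+m/h^2)$, and each vertex counted by $V_i$ appears in it with probability $\Omega(h^{-i})$.

\begin{lemma}\label{l:tile}
There is a constant $h_0$ such that, for even $h\ge h_0$, an $h$-tiling with $N$ triangles can be converted in $O(Nh)$ time into an $(h/2)$-tiling with at most $N+O(k/h+m/h^2)$ triangles.
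\end{lemma}
\begin{proof}
Let $B$ be a large constant and $j=\lceil C_0\log B\rceil$, where $C_0$ is a sufficiently large constant independent of $B$. We choose $h_0$ after $B$. Until $B$ is fixed, the constants in our counting bounds do not depend on it.

In $O(N)$ time~\cite{G}, remove $O(N/\sqrt B)$ triangles so that each component of the dual graph has at most $B$ triangles. Each component, and each removed triangle, is a \emph{group}. There are $O(N/\sqrt B)$ \emph{border edges} between different groups. For a group $W$, let $\Lambda$ be the union of its stored sets. Then $h\le|\Lambda|\le2Bh$. Put $r=\lceil4j|\Lambda|/(3h)\rceil$.

\emph{Subdividing a group.} Given an $r$-tuple $R$ of distinct clusters of $\Lambda$, subdivide $W$ according to the $j$-th nearest cluster of $R$ and its farthest point $p$. Let $\nu(R)$ count the vertices that this subdivision adds to the boundary polygon of $W$ and to its interior. Triangulate the subdivision. Each triangle $\Delta$ stores the set
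\[\Lambda(\Delta,p)=\{Q\in\Lambda: d_Q(x)<|x-p|\text{ for some }x\in\Delta\}.\]
We regard these sets as ranges, allowing $\Delta$ to be any triangle or a single point. They have bounded VC-dimension.

For a triangle of the subdivision, the range contains $j-1$ members of $R$. For a point of the triangle, it contains between $j-3$ and $j-1$ members. Call $R$ \emph{balanced} if every range containing between $j-3$ and $j-1$ of its members has size strictly between $h/2$ and $h$.

If $R$ is balanced, the new sets have at most $h$ clusters. Also, at every $x\in\Delta$ more than $h/2$ clusters are at distance less than $|x-p|$. So a cluster of depth less than $h/2$ at $x$, which belongs to $\Lambda$, also belongs to $\Lambda(\Delta,p)$. Thus the new triangles satisfy the conditions of an $(h/2)$-tiling.

\emph{A random tuple.} Draw the entries of $R$ independently and uniformly from a set $Y\subseteq\Lambda$. Call $R$ \emph{accurate for $Y$} if every range containing between $j-3$ and $j-1$ entries contains a fraction of $Y$ between $0.6h/|\Lambda|$ and $0.9h/|\Lambda|$.

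We use the sampling theorem for relative approximations~\cite{LLS}. For bounded VC-dimension and $\theta\le1/2$, a sample of size at least $C'\theta^{-1}\log(1/\theta)$, with $C'$ a suitable constant, has the following property with probability at least $0.95$. It estimates the measure $w$ of every range within $\max(w,\theta)/10$. Take $\theta=h/(2|\Lambda|)\ge1/(4B)$. For large $C_0$, the tuple $R$ is then accurate for $Y$ with probability at least $0.95$.

First let $Y=\Lambda$. The entries are distinct with probability at least $0.95$ if $h_0$ is large, and accuracy implies that $R$ is balanced. For a balanced tuple, fewer than $h$ clusters of $\Lambda$ are nearer than the $j$-th member of $R$ at any point of $W$. Since $\Lambda$ contains the $h$ nearest clusters, that member has depth less than $h$ in $F$ as well. So $\nu(R)$ counts only two kinds of points.
\begin{itemize}
\item Vertices of depth less than $h$, off the border edges. One defined by $i$ clusters occurs with probability at most $(r/|\Lambda|)^i\le(2j/h)^i$.
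\item Points where a bisector meets a border edge transversally. These are defined by one or two clusters stored in the adjacent triangle. Each border edge has $O(h)$ candidates defined by one cluster and $O(h^2)$ defined by two, so the expected number occurring is $O(j^2)$.
\end{itemize}
Let $E_W$ be the expected number of these candidates in $W$ whose defining clusters all occur in $R$. By \eqref{eq:cs},
\[\textstyle\sum_WE_W=O\bigl(j^2N/\sqrt B+j^3(k/h+m/h^2)\bigr).\]
By Markov's inequality, the event
\[\mathcal E:\quad\text{the entries of $R$ are distinct and }\nu(R)\le10E_W\]
has probability at least $0.8$.

\emph{A deterministic choice.} Fix all entries of $R$ but one. The values of the last entry for which $\mathcal E$ holds form a semialgebraic set whose complexity is bounded in terms of $B$. Let $\alpha=\min\{1/(25B),1/(10r)\}$. In $O(|\Lambda|)$ time, compute a set $Y\subseteq\Lambda$ of constant size that estimates, within $\alpha$, the measure of every semialgebraic set of this complexity and of every range above~\cite{CM}.

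Change the distribution of the entries from $\Lambda$ to $Y$, one entry at a time. The probability of $\mathcal E$ changes by at most $r\alpha\le0.1$. Hence some tuple in $Y^r$ satisfies $\mathcal E$ and is accurate for $Y$. Accuracy for $Y$ implies balance, because $\alpha|\Lambda|\le0.08h$.

We examine all tuples in $Y^r$, in constant time. Among those that have distinct entries and are accurate for $Y$, we take one minimizing $\nu$. Its stored sets are computed in $O(h)$ time.

Finally, subdivide the triangles at the new vertices placed on their sides by neighboring groups. The parts inherit the stored sets. A triangulation has at most twice as many triangles as vertices, so the new tiling has
\[O\bigl(j^2N/\sqrt B+j^3(k/h+m/h^2)\bigr)\]
triangles. Fix $B$ so large that the first term is at most $N$.\qed
\end{proof}

\begin{theorem}\label{th:small}
If every cluster has $O(1)$ points, the Hausdorff Voronoi diagram can be computed deterministically in $O(n\log n+m)$ time and $O(n+m)$ space.
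\end{theorem}
\begin{proof}
Start with one triangle that stores $F$, and with $h$ a power of two in $[k/2,k]$. Apply Lemma~\ref{l:tile} until $h<h_0$. Summing geometric series, the $h$-tiling has $O(k/h+m/h^2)$ triangles. Its conversion therefore takes $O(k+m/h)$ time and space, and all conversions take $O(k\log k+m)$ time.

The last tiling has $O(k+m)$ triangles, each storing $O(1)$ clusters. Compute the diagram within each triangle in constant time, and join the parts across the shared edges and across the coordinate axes.\qed
\end{proof}

This bound is optimal in the worst case. Singletons require $\Omega(n\log n)$ time, and the diagram of two-point clusters can have size $\Omega(n+m)$~\cite{EGS,P04}.

\begin{thebibliography}{99}\small
\bibitem{AP} E. Arseneva, E. Papadopoulou. Randomized incremental construction for the Hausdorff Voronoi diagram revisited and extended. J. Comb. Optim. 37, 2019. arXiv:1612.01335.
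\bibitem{CT} T. M. Chan, K. Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. Discrete Comput. Geom. 56, 2016.
\bibitem{C} B. Chazelle. Cutting hyperplanes for divide-and-conquer. Discrete Comput. Geom. 9, 1993.
\bibitem{CM} B. Chazelle, J. Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. J. Algorithms 21, 1996.
\bibitem{CKLP} P. Cheilaris, E. Khramtcova, S. Langerman, E. Papadopoulou. A randomized incremental algorithm for the Hausdorff Voronoi diagram of non-crossing clusters. Algorithmica 76, 2016.
\bibitem{CS} K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. Discrete Comput. Geom. 4, 1989.
\bibitem{DDDFK} F. Dehne, X. Deng, P. Dymond, A. Fabri, A. A. Khokhar. A randomized parallel 3D convex hull algorithm for coarse grained multicomputers. SPAA 1995.
\bibitem{DMT} F. Dehne, A. Maheshwari, R. Taylor. A coarse grained parallel algorithm for Hausdorff Voronoi diagrams. ICPP 2006.
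\bibitem{DK} D. P. Dobkin, D. G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. ICALP 1990.
\bibitem{EGS} H. Edelsbrunner, L. J. Guibas, M. Sharir. The upper envelope of piecewise linear functions: algorithms and applications. Discrete Comput. Geom. 4, 1989.
\bibitem{F} S. Fortune. A sweepline algorithm for Voronoi diagrams. Algorithmica 2, 1987.
\bibitem{G} M. T. Goodrich. Planar separators and parallel polygon triangulation. J. Comput. Syst. Sci. 51, 1995.
\bibitem{IKL} J. Iacono, E. Khramtcova, S. Langerman. Searching edges in the overlap of two plane graphs. WADS 2017. arXiv:1701.02229.
\bibitem{KMRSS} H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. Discrete Comput. Geom. 64, 2020.
\bibitem{LLS} Y. Li, P. M. Long, A. Srinivasan. Improved bounds on the sample complexity of learning. J. Comput. Syst. Sci. 62, 2001.
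\bibitem{LT} R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. SIAM J. Comput. 9, 1980.
\bibitem{MJF} A. Maalouf, I. Jubran, D. Feldman. Fast and accurate least-mean-squares solvers. NeurIPS 2019.
\bibitem{M} J. Matou\v{s}ek. Efficient partition trees. Discrete Comput. Geom. 8, 1992.
\bibitem{P04} E. Papadopoulou. The Hausdorff Voronoi diagram of point clusters in the plane. Algorithmica 40, 2004.
\bibitem{P11} E. Papadopoulou. Net-aware critical area extraction for opens in VLSI circuits via higher-order Voronoi diagrams. IEEE Trans. Comput.-Aided Des. 30, 2011.
\bibitem{PL} E. Papadopoulou, D. T. Lee. The Hausdorff Voronoi diagram of polygonal objects: a divide and conquer approach. Int. J. Comput. Geom. Appl. 14, 2004.
\bibitem{ST} N. Sarnak, R. E. Tarjan. Planar point location using persistent search trees. Commun. ACM 29, 1986.
\end{thebibliography}
\end{document}
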